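\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts}
\newcommand{\D}{{\rm d}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Sp}{{\mathbb S}}
\newcommand{\inte}{{\rm int}\,}

\begin{document}

\begin{center}
{\Large \bf Covering Symmetric Convex Bodies\\[3mm] with Cylinders}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{6mm}

\begin{quote}
{\bf Abstract.} Cylinders that cover a centrally symmetric convex body in three-space have total base area at least $0.641$ times the area of its smallest projection. This answers Bang's half-area question of 1951 affirmatively for all symmetric bodies. The factor cannot be raised above $3/4$. For arbitrary convex bodies, the known factor $1/3$ is shown not to be best possible.
\end{quote}

\vspace{4mm}

{\bf 1. Introduction}

A {\em convex body} in the Euclidean space $\R^n$ ($n\ge 3$) is a compact convex set with interior points. A {\em cylinder} is a set $C=D+F^\perp$, where $F$ is a two-dimensional linear subspace and the {\em base} $D$ is a Borel subset of $F$. We write $|D|$ for the area of $D$ and $P_F$ for the orthogonal projection to $F$. For a convex body $K$, let
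$$ A(K):=\min_{\dim F=2}|P_FK| $$
be the area of its smallest projection. Thus $A(K)$ is the least base area of a single cylinder containing $K$.

Our main result says that for a symmetric body not much can be saved by using several cylinders.

\vspace{3mm}

{\bf Theorem 1.} {\em If cylinders with bases $D_1,\dots,D_m$ cover a centrally symmetric convex body $K\subset\R^3$, then
$$ \sum_{i=1}^m |D_i|\ \ge\ \frac{\pi}{2\sqrt 6}\,A(K)\ >\ 0.641\,A(K). $$
The factor $\pi/(2\sqrt6)$ cannot be replaced by any number larger than $3/4$. For centrally symmetric bodies in $\R^4$, the first inequality holds with the factor $\pi\sqrt{10}/16>0.62$.}

\vspace{3mm}

The problem goes back to the paper \cite{Ba51} in which Bang proved that planks covering a convex body have total width at least the minimal width of the body. He observed there that a regular tetrahedron $K$ can be covered by two cylinders of total base area $A(K)/2$, and he asked whether $\sum|D_i|\ge A(K)/2$ holds for every cylinder covering of a convex body in $\R^3$; see also \cite[Section 3]{Bez13}. Bezdek and Litvak \cite{BL09} proved this with $1/3$ in place of $1/2$. In fact they obtained the stronger, affinely invariant inequality
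\begin{equation}\label{BL}
\sum_{i=1}^m \frac{|D_i|}{|P_{F_i}K|}\ \ge\ \frac13
\end{equation}
for coverings by cylinders $D_i+F_i^\perp$, and they showed that for ellipsoids the right side can be replaced by $1$. The latter result gives better bounds for bodies close to an ellipsoid, but combined with John's theorem it yields only $1/3$ again for general symmetric bodies. In $\R^4$ their general bound is $1/6$. Recently, Bang's question was answered in the negative \cite{OA1,OA2}: the two-cylinder covering of the regular tetrahedron can be perturbed so that the total base area drops below $A(K)/2$. By Theorem 1, there is no symmetric counterexample. One may compare this with Bang's affine plank problem from the same paper, whose symmetric case was settled by Ball \cite{B91}.

We derive Theorem 1 from an inequality for inscribed ellipsoids. It can be viewed as a counterpart, for areas, of the fact that a symmetric body of minimal width $2r$ contains a ball of radius $r$.

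\vspace{3mm}

{\bf Theorem 2.} {\em Every centrally symmetric convex body $K\subset\R^n$ contains a concentric ellipsoid $E$ with
$$ A(E)\ \ge\ \frac{\pi}{4}\sqrt{\frac{n+1}{2n}}\;A(K). $$}

The passage to Theorem 1 is the measure argument based on Archimedes' theorem, which is known from coverings of ellipsoids (see \cite{BL09,BL16,AKP19}). Let $n\in\{3,4\}$, let $K$ have center $0$, and choose a linear map $M:\R^4\to\R^n$ that maps the unit ball onto $E$. Let $\mu$ be the image under $M$ of the uniform probability measure on the sphere $\Sp^3$. An orthogonal projection of the latter measure to a two-dimensional subspace is the uniform distribution on the unit disc. For each $F$, the map $P_FM$ is such a projection followed by a linear isomorphism. Hence $P_F$ takes $\mu$ to the uniform distribution on $P_FE$. Since the cylinders $C_i=D_i+F_i^\perp$ cover $E$, we get
$$ 1\le\sum_{i=1}^m\mu(C_i)\le\sum_{i=1}^m\frac{|D_i|}{|P_{F_i}E|}\le\frac1{A(E)}\sum_{i=1}^m|D_i|, $$
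and Theorem 2 gives both lower bounds of Theorem 1.

For the assertion about $3/4$, consider the parallelepiped
$$ K_\varepsilon:=\{x\in\R^3:\ |x_1|\le1,\ \ |x_2|/2+|x_3|/\varepsilon\le1\},\qquad\varepsilon>0. $$
Its edge vectors are $(2,0,0)$ and $(0,2,\pm\varepsilon)$. Therefore its projection along a unit vector $u$ has area
$$ 4\varepsilon\bigl(|u_1|+\max\{|u_2|,2|u_3|/\varepsilon\}\bigr)\ \ge\ \frac{4\varepsilon}{\sqrt{1+\varepsilon^2/4}}. $$
The part of $K_\varepsilon$ with $|x_3|\le\varepsilon/2$ lies in a cylinder parallel to the $x_2$-axis, with a rectangular base of area $2\varepsilon$. Each of the two remaining parts lies in a cylinder parallel to the $x_1$-axis, with a triangular base of area $\varepsilon/2$. The total is $3\varepsilon\le\frac34\sqrt{1+\varepsilon^2/4}\,A(K_\varepsilon)$, and we let $\varepsilon\to0$.

We do not determine the best factor in Theorem 1. In Section 4 we show that it equals $3/4$ if only cylinders parallel to a common plane are admitted.

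For bodies without symmetry, the examples of \cite{OA1,OA2} leave the possibility that (\ref{BL}) is sharp. Our last theorem excludes this. Its proof uses compactness and gives no numerical value for the gain.

\vspace{3mm}

{\bf Theorem 3.} {\em There is an absolute constant $\eta>0$ such that every covering of a convex body $K\subset\R^3$ by cylinders $D_i+F_i^\perp$, $i=1,\dots,m$, satisfies
$$ \sum_{i=1}^m \frac{|D_i|}{|P_{F_i}K|}\ \ge\ \frac13+\eta. $$}

\vspace{3mm}

{\bf 2. Proof of Theorem 2}

We assume that $K=-K$ and write
$$ K^\circ:=\{v\in\R^n:\ |\langle x,v\rangle|\le1\mbox{ for all }x\in K\} $$
for the polar body. The area of the parallelogram spanned by $v$ and $w$ is $\|v\wedge w\|$, and $v\otimes w$ denotes the map $x\mapsto\langle w,x\rangle v$. If an ellipsoid $E$ has the two shortest semi-axes $a\le b$, then $A(E)=\pi ab$, by Cauchy's interlacing theorem.

We follow the variational method of John \cite{Jo48}, but maximize $ab$ in place of the volume. The contact points of a maximizer then provide a plane on which $K$ has a small projection.

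\vspace{3mm}

\noindent{\bf Proposition.} {\em Among the ellipsoids $E\subset K$ with center $0$ there is one for which $A(E)$ is maximal. If the maximum is $\pi ab$, then there are $v,w\in K^\circ$ with
$$ \|v\wedge w\|\ \ge\ \frac{1}{ab}\sqrt{\frac{n+1}{2n}}. $$}

For a positive definite symmetric matrix $Q$, the image of the unit ball under $Q^{1/2}$ lies in $K$ if and only if
\begin{equation}\label{adm}
\langle Qv,v\rangle\le1\qquad\mbox{for all }v\in K^\circ.
\end{equation}
Let $\Phi(Q)$ be the product of the two smallest eigenvalues of $Q$. The positive semidefinite matrices satisfying (\ref{adm}) form a compact set, on which $\Phi$ attains a positive maximum. A maximizer $Q$ is positive definite; let $a^2\le b^2$ be its two smallest eigenvalues. Lowering all other eigenvalues to $b^2$ preserves both (\ref{adm}) and $\Phi(Q)$. We may therefore assume that
$$ T:=Q^{1/2}=a\,e\otimes e+b\,(I-e\otimes e) $$
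with a unit vector $e$. By (\ref{adm}), the body $TK^\circ$ lies in the unit ball. The set
$$ U:=TK^\circ\cap\Sp^{n-1} $$
is compact and satisfies $U=-U$. It is not empty, since otherwise $Q$ could be replaced by a larger multiple.

Let $H$ be a symmetric matrix with $\langle Hu,u\rangle<0$ for all $u\in U$. Then $\langle Hx,x\rangle<0$ on an open neighborhood of $U$, and on the rest of $TK^\circ$ the norm is bounded by a number less than $1$. For small $s>0$ it follows that $\langle(I+sH)x,x\rangle\le1$ on $TK^\circ$. This means that the positive definite matrix $T(I+sH)T$ satisfies (\ref{adm}), and so
\begin{equation}\label{var}
\Phi\bigl(T(I+sH)T\bigr)\le a^2b^2\qquad\mbox{for all sufficiently small }s>0.
\end{equation}
The behavior of $\Phi$ near $Q$ depends on whether $a=b$ or $a<b$. In each case we combine (\ref{var}) with an averaging argument of the kind used to prove Jung's theorem.

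\vspace{2mm}

{\em Case 1: $a=b$.} We claim that there are $u,u'\in U$ with $|\langle u,u'\rangle|\le1/2$. Suppose not. Fix $u_0\in U$ and put
$$ U^+:=\{u\in U:\ \langle u,u_0\rangle\ge0\}. $$
This set is compact, and $U=U^+\cup(-U^+)$. Each vector of $U^+$ makes an angle less than $\pi/3$ with $u_0$. Any two vectors $u,u'\in U^+$ thus make an angle less than $2\pi/3$, that is, $\langle u,u'\rangle>-1/2$. By our supposition, this forces $\langle u,u'\rangle>1/2$.

Let $p$ be the point of the convex hull of $U^+$ nearest to $0$. Writing $p=\sum\lambda_iu_i$ as a convex combination of vectors of $U^+$, we find
$$ \|p\|^2=\sum_{i,j}\lambda_i\lambda_j\langle u_i,u_j\rangle>\frac12. $$
Moreover, $\langle u,p\rangle\ge\|p\|^2$ for $u\in U^+$. With $z:=p/\|p\|$ this gives $\langle u,z\rangle^2\ge\|p\|^2$ for all $u\in U$. Choose $\gamma$ with $\|p\|^{-2}<\gamma<2$ and put $H:=I-\gamma\,z\otimes z$. Then $\langle Hu,u\rangle<0$ on $U$. Since $T=aI$, we have
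$$ \Phi\bigl(T(I+sH)T\bigr)=a^4(1+s-\gamma s)(1+s)=a^4\bigl(1+(2-\gamma)s+O(s^2)\bigr), $$
which contradicts (\ref{var}). This proves the claim.

The vectors $v:=u/a$ and $w:=u'/a$ belong to $K^\circ$, and
$$ ab\,\|v\wedge w\|=\sqrt{1-\langle u,u'\rangle^2}\ge\frac{\sqrt3}{2}\ge\sqrt{\frac{n+1}{2n}}. $$

{\em Case 2: $a<b$.} We write unit vectors in the form $u=te+y$ with $y\perp e$ and double their angles with $e$. That is, we consider the unit vectors
$$ \sigma(u):=(t^2-\|y\|^2)\,e+2t\,y. $$
For $u=te+y$ and $u'=t'e+y'$, the relation $1=(t^2+\|y\|^2)(t'^2+\|y'\|^2)$ yields
\begin{equation}\label{double}
1-\langle\sigma(u),\sigma(u')\rangle=2t^2\|y'\|^2+2t'^2\|y\|^2-4tt'\langle y,y'\rangle=2\,\|ty'-t'y\|^2.
\end{equation}

We claim that $0$ lies in the convex hull of the compact set $\sigma(U)$. Otherwise, by separation, there are $\beta\in\R$, $q\perp e$ and $\delta>0$ such that
$$ \langle\beta e+q,\sigma(u)\rangle+\delta<0\qquad\mbox{for all }u\in U. $$
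The left side equals $\langle Hu,u\rangle$ for
$$ H:=\beta\,(2e\otimes e-I)+e\otimes q+q\otimes e+\delta I. $$
With respect to the decomposition $\R^n=\R e\oplus e^\perp$, we have
$$ T(I+sH)T=\begin{pmatrix} a^2\bigl(1+s(\delta+\beta)\bigr) & s\,ab\,q^\top\\[1mm] s\,ab\,q & b^2\bigl(1+s(\delta-\beta)\bigr)I\end{pmatrix}. $$
The off-diagonal entries act only in the span of $e$ and $q$. Because $a<b$, they change the eigenvalues by only $O(s^2)$. Hence
$$ \Phi\bigl(T(I+sH)T\bigr)=a^2b^2\bigl(1+2\delta s+O(s^2)\bigr), $$
again contradicting (\ref{var}).

By Carath\'eodory's theorem, there are $u_0,\dots,u_n\in U$ and weights $\lambda_0,\dots,\lambda_n\ge0$ with sum $1$ such that $\sum\lambda_i\sigma(u_i)=0$. Then
$$ \sum_{i\ne j}\lambda_i\lambda_j\bigl(1-\langle\sigma(u_i),\sigma(u_j)\rangle\bigr)=1,\qquad
\sum_{i\ne j}\lambda_i\lambda_j=1-\sum_i\lambda_i^2\le\frac{n}{n+1}. $$
Together with (\ref{double}), this shows that two of these vectors, say $u=te+y$ and $u'=t'e+y'$, satisfy
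$$ \|ty'-t'y\|^2\ge\frac{n+1}{2n}. $$
The vectors $v:=T^{-1}u$ and $w:=T^{-1}u'$ belong to $K^\circ$, and
$$ v\wedge w=\frac1{ab}\,e\wedge(ty'-t'y)+\frac1{b^2}\,y\wedge y'. $$
The two summands are orthogonal, so $\|v\wedge w\|\ge\|ty'-t'y\|/(ab)$. The Proposition is proved.

\vspace{2mm}

Now let $F$ be the plane spanned by $v$ and $w$. The projection $P_FK$ is contained in the parallelogram
$$ \{x\in F:\ |\langle x,v\rangle|\le1,\ |\langle x,w\rangle|\le1\}, $$
which has area $4/\|v\wedge w\|$. Therefore
$$ A(K)\le\frac4{\|v\wedge w\|}\le4ab\sqrt{\frac{2n}{n+1}}=\frac4\pi\sqrt{\frac{2n}{n+1}}\;A(E), $$
which is Theorem 2.

\vspace{5mm}

{\bf 3. Proof of Theorem 3}

We pass to a limit in which the volume estimate of \cite{BL09} becomes an equality, and we show that such a limit cannot exist. Let $B$ be the unit ball of $\R^3$, and let $V$ denote Lebesgue measure.

Suppose that Theorem 3 is false. Then there are convex bodies $K_j$ with cylinder coverings for which the sums $s_j$ on the left side of (\ref{BL}) satisfy $\limsup s_j\le1/3$. These sums are affinely invariant. By John's theorem we may assume that $B\subset K_j\subset3B$, and by Blaschke's selection theorem that $K_j$ converges to a convex body $K$. We may also assume that each base lies in the corresponding projection of $K_j$.

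Let $\mathcal L$ be the compact space of lines meeting $3B$. A cylinder $D+F^\perp$ defines a measure on $\mathcal L$, namely the image of the area measure on $D$ under $y\mapsto y+F^\perp$. Let $\nu_j$ be the sum of these measures over the $j$th covering. Its total mass is at most $9\pi s_j$, so we may assume that $\nu_j$ converges weakly to a finite measure $\nu$.

For $\ell\in\mathcal L$, let $p_j(\ell)$ and $p(\ell)$ be the areas of the projections of $K_j$ and $K$ along $\ell$. These functions are continuous and not less than $\pi$, and $p_j\to p$ uniformly. From $\int p_j^{-1}\,\D\nu_j=s_j$ we obtain
\begin{equation}\label{third}
\int_{\mathcal L}\frac{\nu(\D\ell)}{p(\ell)}\le\frac13.
\end{equation}

Define a finite Borel measure $\tau$ on $\inte K$ by
$$ \tau(X):=\int_{\mathcal L}{\rm length}(\ell\cap X)\,\nu(\D\ell). $$
Let $\varphi\ge0$ be continuous with compact support in $\inte K$. For large $j$, this support lies in $K_j$ and is hence covered by the cylinders of the $j$th covering. By Fubini's theorem,
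$$ \int\varphi\,\D V\le\int_{\mathcal L}\Bigl(\int_\ell\varphi\Bigr)\,\nu_j(\D\ell). $$
The inner integral depends continuously on $\ell$, so the right side tends to $\int\varphi\,\D\tau$. Thus $\tau\ge V$ on $\inte K$.

Put $L(\ell):={\rm length}(\ell\cap\inte K)$. Suppose that $\ell$ meets $\inte K$. Let $G$ be the projection of $K$ along $\ell$, and let $y_0$ be the interior point of $G$ to which $\ell$ projects. The length $f(y)$ of the chord of $K$ over $y\in G$ is a nonnegative concave function with $f(y_0)=L(\ell)$. Hence $f\ge c$, where the graph of $c$ is the cone with base $G$ and apex at height $L(\ell)$ over $y_0$. Integration over $G$ gives the well-known inequality
\begin{equation}\label{cone}
L(\ell)\,p(\ell)\le3V(K).
\end{equation}
It holds trivially if $\ell$ misses $\inte K$.

If equality holds in (\ref{cone}), then $\ell$ meets $\inte K$ and $f=c$ in the interior of $G$. In particular, $f$ is not differentiable at $y_0$. Now $f$ is the difference of the two functions that describe the upper and the lower boundary of $K$, so one of these is not differentiable at $y_0$. Thus, in the equality case, an endpoint of the chord $\ell\cap K$ belongs to the set $S$ of boundary points at which $K$ has more than one supporting plane.

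From (\ref{third}) and (\ref{cone}) we get
$$ V(K)\le\tau(\inte K)=\int_{\mathcal L}L(\ell)\,\nu(\D\ell)\le3V(K)\int_{\mathcal L}\frac{\nu(\D\ell)}{p(\ell)}\le V(K). $$
It follows that $\tau=V$ on $\inte K$, and that (\ref{cone}) is an equality for $\nu$-almost all $\ell$. So $\nu$-almost every line meets both $\inte K$ and $S$.

For $0<\delta<1$, let $\mathcal L_\delta$ be the set of lines meeting $(1-\delta)K$. Since $(1-\delta)K+\delta B\subset K$, we have $L(\ell)\ge2\delta$ on $\mathcal L_\delta$. Let $0<r\le\delta$ and $z\in\R^3$. If $\ell\in\mathcal L_\delta$ meets ${\rm bd}\,K$ in a point of $z+rB$, then $\ell\cap\inte K\cap(z+2rB)$ has length at least $r$. Consequently, the set of these lines has $\nu$ measure at most
$$ \frac1r\,\tau\bigl(\inte K\cap(z+2rB)\bigr)\le\frac1r\,V(2rB)=\frac{32\pi}{3}\,r^2. $$
The set $S$ has two-dimensional Hausdorff measure zero (see \cite[Section 2.2]{Sch14}). It can therefore be covered by countably many balls with radii $r_k\le\delta$ for which $\sum r_k^2$ is arbitrarily small. Since almost every line meets $S$, we conclude that $\nu(\mathcal L_\delta)=0$.

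Every line meeting $\inte K$ belongs to $\mathcal L_{1/k}$ for some integer $k\ge2$. Hence $\tau=0$, which contradicts $\tau=V$. Theorem 3 follows.

\vspace{5mm}

{\bf 4. Cylinders parallel to a plane}

Let $K=-K\subset\R^3$ be covered by cylinders with bases $D_1,\dots,D_m$ whose generating lines are all parallel to the plane $x_3=0$. We show that
\begin{equation}\label{coplanar}
\sum_{i=1}^m|D_i|\ge\frac34\,A(K).
\end{equation}
The coverings of the bodies $K_\varepsilon$ in Section 1 are of this kind, so the factor is best possible.

Let $[-h,h]$ be the range of $x_3$ on $K$, and let $K_t$ and $D_{i,t}$ be the sections of $K$ and $D_i$ at height $t\in(-h,h)$. We cover each $D_{i,t}$ by open intervals of nearly minimal total length. This gives a covering of $K_t$ by open strips, from which we select a finite one. By Bang's plank theorem, the lengths of $D_{1,t},\dots,D_{m,t}$ add up to at least the minimal width $w(K_t)$ of the planar body $K_t$.

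For a horizontal unit vector $u$, let $g_u(t)$ be the length of the projection of $K_t$ along $u$. The function $g_u$ is nonnegative, even and concave. Its integral is the area of the projection of $K$ along $u$, hence at least $A(K)$. Jensen's inequality on $[0,h]$ gives $g_u(h/2)\ge A(K)/(2h)$. Using that $g_u$ is nonincreasing on $[0,h/2]$ and concave on $[h/2,h]$, we obtain
$$ w(K_t)=\min_u g_u(t)\ \ge\ \frac{A(K)}{2h}\,\min\bigl\{1,\ 2(1-|t|/h)\bigr\}. $$
Integration over $t$ yields (\ref{coplanar}).

\end{document}
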